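# Discrete uniformization of noncompact polyhedral surfaces with prescribed cone angles

Claude

*Autonomous unpublished manuscript*

**Abstract.** Luo, Luo, Rao and Zhao uniformized noncompact polyhedral surfaces by metrics without cone points, assuming a uniform bound on circumdisks in the Euclidean and spherical cases. We prescribe the cone angles and drop the bound. For any positive angles, of which only finitely many exceed $2\pi$, we determine exactly when a complete hyperbolic cone metric with these angles exists in the discrete conformal class, and we prove that it is unique. We also prove a Schwarz–Pick inequality for distances. Finally, we give a necessary and sufficient condition for completeness of the associated hyperbolic metric, answering a question of the same authors.

## 1. Introduction

We use the terminology of [LLRZ]. Let $S$ be a connected surface and $V\subset S$ a nonempty closed discrete set of *vertices*. A Euclidean, spherical or hyperbolic cone metric $d$ on $(S,V)$ is *polyhedral* if it has a Delaunay triangulation. This is a locally finite geodesic triangulation with vertex set $V$ whose triangles have compact immersed circumdisks with no vertex in their interiors.

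Regard $\mathbb E^2$, $\mathbb S^2$ and $\mathbb H^2=\mathbb D$ as subsets of $\partial\mathbb H^3$. Replacing each triangle by the ideal triangle with the same vertices gives a hyperbolic metric $d^*$ on $S-V$. It has a cusp at each vertex, but may be incomplete.

A *standard model* is a complete surface of constant curvature with a nonempty closed discrete subset, a few degenerate cases excluded. Its associated metric comes from the boundary of a convex hull in $\mathbb H^3$ and is complete. Two surfaces are *discrete conformal* if their associated metrics are related by an isometry that extends over the vertices.

### Previous results

For closed surfaces, discrete uniformization is due to Rivin [R], Fillastre [F] and Gu et al. [GLSW, GGLSW]. By [GGLSW], a discrete conformal class on a closed surface contains a hyperbolic cone metric with angles $2\pi-\kappa_v>0$ exactly when $\sum\kappa_v>2\pi\chi(S)$, and this metric is unique.

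For noncompact surfaces the best result is [LLRZ, Theorem 1.1]. A polyhedral surface is discrete conformal to a standard model, unique up to Möbius transformations, if it is

- hyperbolic, or
- Euclidean with uniformly bounded circumradii, or
- spherical with circumradii uniformly bounded away from $\pi/2$.

The proof uses the realization theorem of Luo and Wu [LW] and the rigidity theorems of [LLR, Z]. Without the bounds, $d^*$ can be incomplete [LLRZ, Appendix C], and [LLRZ, §4] asks for a necessary and sufficient condition for completeness. I know of no earlier theorem prescribing cone angles in this setting.

### Two definitions

**The metric $\sigma$.** The universal cover of $(S-V,d^*)$ is a union of ideal triangles glued along a tree. It therefore develops bijectively onto an open convex set $\Omega\subset\mathbb H^2$. The deck group $\Gamma$ acts freely and discontinuously on $\Omega$, so it is discrete and torsion free. The ideal vertices are parabolic fixed points, so $\Omega/\Gamma$ is the interior of the convex core of $\mathbb H^2/\Gamma$.

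The rest of $\mathbb H^2/\Gamma$ is a collar made of funnels and half-planes (compare [BŠ]). We thus obtain a *complete* hyperbolic metric $\sigma$ on $S-V$ with cusps at $V$, defined up to isotopy. The metrics $d^*$ and $\sigma$ determine each other, and $\sigma=d^*$ when $d^*$ is complete. Fix such a $\sigma$.

**The class of $d$.** As with standard models, the uniformizing metrics need not be polyhedral. For any complete hyperbolic cone metric $g$ on $(S,V)$, put
$$
\tau_g(x)=\inf_{c\in S}\frac{\cosh d_g(x,c)}{\cosh d_g(c,V)},\qquad \tanh\rho=\tau_g,\qquad g^*=d\rho^2+\cosh^2\!\rho\; g . \tag{1}
$$
By Lemma 8, the length metric $g^*$ on $S-V$ is the associated metric of [LLRZ] whenever $g$ is polyhedral or has no cone points. A complete or polyhedral hyperbolic cone metric $g$ is *in the class of $d$* if $g^*=\sigma$.

### New results

We put $\chi(S)=-\infty$ if $S$ has infinite topological type.

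**Theorem 1.** *Let $(S,V,d)$ be any noncompact polyhedral surface. Let $\kappa:V\to(-\infty,2\pi)$ be negative at only finitely many vertices. The class of $d$ contains at most one complete hyperbolic cone metric with angles $2\pi-\kappa_v$. It contains one if and only if*

*(a) $\sum_v\kappa_v>2\pi\chi(S)$, or*

*(b) the class contains a complete hyperbolic metric of infinite area without cone points.*

Condition (b) says that the standard model is hyperbolic of infinite area. Theorem 1 is a discrete analogue of a theorem of Heins [H].

**Theorem 2 (Schwarz–Pick).** *Let $g,g'$ be in the same class. Suppose $g$ is complete and has only finitely many angles greater than $2\pi$. If every cone angle of $g'$ is at least the corresponding angle of $g$, then $d_{g'}(v,w)\le d_g(v,w)$ for all $v,w\in V$. If $g'$ is complete and the angles are equal, then $g'=g$.*

A *strip* is a sequence $\Delta_1,\Delta_2,\dots$ of triangles of a Delaunay triangulation that follows an infinite non-backtracking path in the dual graph. It enters $\Delta_n$ through a side $e_n$ and leaves through $e_{n+1}$. The third sides $s_n$ form two edge paths, the left and right *rails*.

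For an edge of length $l$, let $\lambda=l$, $2\sin(l/2)$ or $2\sinh(l/2)$ in the Euclidean, spherical or hyperbolic case. A strip is *obstructing* if one of its rails has finite length and
$$
\sum_n\frac{\lambda(s_n)}{\lambda(e_n)\lambda(e_{n+1})}<\infty .
$$

**Theorem 3.** *The metric $d^*$ is complete if and only if there is no obstructing strip. There is none in the hyperbolic case. There is none in the Euclidean (spherical) case if, for each bounded subset of $S$, the circumradii of the triangles meeting it are bounded (bounded away from $\pi/2$). In particular, $d^*$ is complete whenever $d$ is.*

**Corollary 4.** *For every polyhedral surface there is a standard model with associated metric $\sigma$, unique up to Möbius transformations. The surface is discrete conformal to a standard model in the original sense of [LLRZ] if and only if it has no obstructing strip. This holds for every complete polyhedral surface.*

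When the model is Euclidean, Corollary 4 relies on the discrete Liouville theorem of the preprint [LLR], as [LLRZ] does. I quote that theorem without having verified its proof. Theorems 1–3 use neither [LLR] nor [Z].

We describe cone metrics by concave functions on $(S-V,\sigma)$, as Prosanov [P] does for closed surfaces. Our envelopes are the convex hulls of Epstein and Penner [EP]. Perron's method follows [H] and, for circle packings, [BS]. A maximum principle for vertex scaling on a fixed triangulation appears in [LSW].

## 2. Proof of Theorem 3

Write $e_n^*,\Delta_n^*$ for the ideal edges and triangles of a strip. Call the strip *short* if there are points $p_n\in e_n^*$ such that the segments $[p_n,p_{n+1}]\subset\Delta_n^*$ have finite total length.

The lift of such a path to the universal cover of $S-V$ leaves every compact set, so the path does not converge. Conversely, an inextendible geodesic ray of finite length crosses infinitely many edges. Hence $d^*$ is incomplete exactly when a short strip exists.

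**Short strips are the obstructing strips.** In each geometry, the numbers $\lambda$ are the side lengths of a Euclidean triangle. For the sphere and the hyperboloid, this is the chord triangle in the plane of the circumcircle. The shears of $d^*$ are the logarithms of the cross-ratios of $\lambda$; see [BPS] and [LLRZ, Appendix B]. So for this step we may assume that $d$ is Euclidean.

Develop the strip in $\mathbb C$, and let $x_n,y_n$ be the left and right endpoints of $e_n$. We show that both properties are equivalent to the following one:

$(*)$ *The sequences $x_n,y_n$ have bounded variation in the Riemann sphere $\hat{\mathbb C}$, and their limits are distinct.*

Assume $(*)$. Let $p_n$ be the point of the geodesic $x_ny_n$ nearest to a fixed point of $\mathbb H^3$. It is a smooth function of $(x_n,y_n)$, so it has bounded variation, and the strip is short.

Conversely, for a short strip the $p_n$ stay in a compact subset of $\mathbb H^3$. Hence $x_n$ and $y_n$ stay a definite spherical distance apart. Consecutive edges share one endpoint, and the other endpoint is a smooth function of the shared one and a point of the edge. So it moves by at most a constant times $\operatorname{dist}(p_n,p_{n+1})$. This gives $(*)$.

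Now put $w_n=1/(y_n-x_n)$. Then
$$|w_{n+1}-w_n|=\frac{\lambda(s_n)}{\lambda(e_n)\lambda(e_{n+1})}.$$
Under $(*)$ one of the limits, say that of $x_n$, is finite. The map $(x,w)\mapsto(x,x+1/w)$ is a diffeomorphism from $\mathbb C^2$ onto $\{(x,y)\in\mathbb C\times\hat{\mathbb C}:x\ne y\}$. Thus, up to exchanging left and right, $(*)$ says that $x_n$ and $w_n$ have bounded variation in $\mathbb C$. This is the definition of an obstructing strip.

**Circumradii along a short strip.** Develop a short strip in its own geometry. The path through the $p_n$ converges to some $p\in\mathbb H^3$. Let $\phi$ be the projection carrying ideal triangles to geometric ones. It is vertical in the Euclidean case, radial in the spherical case, and along perpendiculars to the plane over $\mathbb D$ in the hyperbolic case.

Suppose that along a subsequence the circumdisks $D_n$ have bounded radii (Euclidean case) or radii bounded away from $\pi/2$ (spherical case). In the hyperbolic case assume nothing. The plane over $D_n$ contains $p_n$. So a further subsequence converges to an open round disk $D$ whose plane contains $p$, and $\phi(p)\in D$.

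For some large $n$, the projection of the whole path after $p_n$ therefore lies in a compact subset of $D_n$. By analytic continuation, the immersion $D_n\to S-V$ carries this projection to the original path. So the original path converges in $S-V$, a contradiction.

Thus there is no short strip in the hyperbolic case. In the other two cases, the circumradii along a short strip tend to $\infty$ or $\pi/2$. Every $\Delta_n$ meets the rail of finite length, which is a bounded set. Finally, if $d$ is complete, a bounded set meets only finitely many triangles. ∎

## 3. A lemma on convex curves

Let $\mathcal Q$ be the set of positive $1$-periodic functions $q$ with $q''\le2$ in the sense of distributions. Comparison with a tangent parabola gives $q-q'^2/4\ge\min q$. Put
$$
p=\sqrt{q-q'^2/4},\qquad \varphi'=p/q,\qquad \theta(q)=\int_0^1\varphi' .
$$
Then $\sqrt q\,e^{i\varphi}$ is a unit speed curve, which closes up in a cone of angle $\theta(q)$. Uniform convergence in $\mathcal Q$ implies bounded almost everywhere convergence of derivatives. So $\theta$ is continuous on $\mathcal Q$.

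**Lemma 5.** *Let $q_1,q_2\in\mathcal Q$ and $\theta_j=\theta(q_j)$, and let $\varphi$ be any primitive of $p_1/q_1$. Let $\beta\ge0$, and assume $\theta_1\le2\pi$ if $\beta>0$. Suppose*
$$
q_2>q_1+2\beta\sqrt{q_1}\cos\varphi+\beta^2 \tag{2}
$$
*wherever $|\varphi|\le\theta_1/2$. Then $\theta_2<\theta_1$.*

*Proof.* First, (2) holds on the larger interval $J=\{|\varphi|\le\pi+\theta_1/2\}$. This is clear if $\beta=0$. Otherwise, for $\theta_1/2\le\varphi\le\pi+\theta_1/2$,
$$\cos(\varphi-\theta_1)-\cos\varphi=2\sin(\theta_1/2)\sin(\varphi-\theta_1/2)\ge0 .$$
So we may shift by periods until $|\varphi|\le\theta_1/2$. Negative $\varphi$ is symmetric. Hence, for some $c>0$,
$$\sqrt{q_2}-|\sqrt{q_1}+\beta e^{i\varphi}|\ge c\quad\text{on }J .$$

Suppose the $q_j$ are smooth. Set $z_j=q_j'/2+ip_j$ and $k_j=(1-q_j''/2)/p_j\ge0$. Then
$$|z_j|^2=q_j,\qquad z_j'=1+ik_jz_j,\qquad(\arg z_j)'=k_j-p_j/q_j .$$
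Since $z_j$ is periodic and lies in the upper half-plane, $\int_0^1k_j=\theta_j$. Define
$$
u=e^{i\varphi}z_1/|z_1|,\qquad w=z_1+\beta u,\qquad \zeta=w-\bar z_2,\qquad m=-\bar z_2/|z_2| .
$$
(Geometrically, $\zeta$ joins two marked points as one curve rolls on the other.) On $J$ we have $|z_2|-|w|\ge c$, so $\operatorname{Re}(\zeta/m)\ge c$. Also $u'=ik_1u$, so $\zeta'=i(k_1w+k_2\bar z_2)$. Therefore
$$
2(\arg\zeta)'=k_1-k_2-(k_1+k_2)\frac{|z_2|^2-|w|^2}{|\zeta|^2}\le k_1-k_2-\eta(k_1+k_2), \tag{3}
$$
where $\eta=c/(2\max\sqrt{q_2})$.

Both $m$ and $z_1$ have arguments in $(0,\pi)$. By the intermediate value theorem there is $s_0$ with
$$\varphi(s_0)+\theta_1/2=\arg m(s_0)-\arg z_1(s_0).$$
Then $[s_0,s_0+1]\subset J$, and $u/m$ equals $e^{-i\theta_1/2}$ at $s_0$ and $e^{i\theta_1/2}$ at $s_0+1$. So $\zeta/m$ changes over this interval by $2i\beta\sin(\theta_1/2)$, whose imaginary part is nonnegative. Since $\zeta/m$ stays in the right half-plane, the total change of $\arg\zeta$ is nonnegative. Integrating (3) gives
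$$\theta_1-\theta_2\ge\eta(\theta_1+\theta_2).$$

In general, mollify the $q_j$. The estimates hold with $c/2$ in place of $c$, and $\beta\sin(\theta_1/2)\ge-o(1)$. So the last inequality survives in the limit, with $\eta/2$ in place of $\eta$. ∎

Taking $\beta=0$ and using continuity, we see that $q_1\le q_2$ implies $\theta(q_1)\ge\theta(q_2)$.

## 4. Height functions

From now on, $\sigma$ may be any complete hyperbolic metric on $S-V$ with cusps at $V$. At each vertex we use upper half-plane coordinates $(s,y)$ in which the cusp is $\{y>1\}/(s\sim s+1)$.

A continuous function on a hyperbolic surface is *linear* if $h''=h$ along unit speed geodesics, and *concave* if $h''\le h$. It is *ruled* if every point is interior to a geodesic segment on which it is linear. Dividing by the hyperboloid coordinate $x_0$ and passing to the Klein model turns linear and concave functions into ordinary affine and concave ones.

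Write $\mathbb H^3=\mathbb H^2\times\mathbb R$ by $(x,\rho)\mapsto(\cosh\rho\,x,\sinh\rho)$. The metric is $d\rho^2+\cosh^2\!\rho\,g_{\mathbb H^2}$, and $\mathbb D$ lies at $\rho=+\infty$. The region below a graph is convex exactly when $\tanh\rho$ is concave.

Let $h>0$ be concave on $(S-V,\sigma)$. The supporting linear functions of its lift are positive on $\mathbb H^2$, so $|dh|\le h$. Along a vertical line, $yh$ is a positive concave function of $y^2$ in the ordinary sense. So $h/y$ decreases to a limit $a_v(h)$ as $y\to\infty$. This limit does not depend on $s$, because $\log h$ is Lipschitz.

**Definition.** A *height function* is a positive, concave, ruled function $h$ on $(S-V,\sigma)$ that tends to $\infty$ at every vertex. We write $h=\sinh\rho$, $\tau_h=\tanh\rho$, and
$$
g_h=\frac{\sigma-d\rho^2}{\cosh^2\rho}=\frac{\sigma+(h^2\sigma-dh^2)}{(1+h^2)^2}. \tag{4}
$$
Lengths are computed by differentiating along Lipschitz curves. We put $\tau_h=1$ on $V$. By (4), $\tau_h$ is $1$-Lipschitz for $g_h$.

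In the Klein model, the closed region between $0$ and the graph of the lifted function $h/x_0$ is a compact convex body. Since $h$ is ruled, its extreme points lie over the unit circle. By the theorems of Minkowski and Carathéodory, each point of $\mathbb H^2$ lies in a complete geodesic or an ideal triangle on which $h$ is linear. We call these *flat pieces*.

**Lemma 6.** *Let $h$ be a height function and $v\in V$. Then $a_v(h)>0$, and for $y>1$*
$$
h=\frac{y^2+q(s)-R^2}{2Ry},\qquad R=\frac1{2a_v(h)},\quad q\in\mathcal Q,\quad q\ge R^2 . \tag{5}
$$
*Near $v$, the metric $g_h$ is a hyperbolic cone of angle $\theta_v(h)=\theta(q)\le2a_v(h)$.*

*Proof.* Linear functions have the form $\ell=(A(s^2+y^2)+Bs+C)/y$. Suppose $h$ is linear along a semicircle $\gamma$ of radius greater than $1$. Let $\ell$ support $h$ at a point of $\gamma$. Then $\ell=h$ on $\gamma$. Consecutive translates $\gamma+n$ cross, so $\ell=h$ on all of them. Periodicity forces $A=B=0$, which contradicts $h\to\infty$.

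So every flat piece meeting $\{y>1\}$ has $\infty$ as a vertex. Hence $h=ay+b(s)/y$ there, with $a=a_v(h)>0$ and $b\ge0$. Supporting functions at these points have $A=a$, so $b''\le2a$. This gives (5) with $q=R^2+b/a$.

The map $(s,y)\mapsto(\sqrt q\,e^{i\varphi},y)$ is a path isometry into the upper half-space. By (5), $\rho$ is the distance to the hemisphere of radius $R$ about $0$. So $g_h$ is induced by orthogonal projection to that hemisphere. In polar coordinates $(t,\varphi)$ about its top, the projection satisfies
$$
\cosh\rho\cosh t=\frac{y^2+q+R^2}{2Ry},\qquad \cosh\rho\sinh t=\frac{\sqrt q}{y}. \tag{6}
$$
Here $t$ decreases to $0$ as $y\to\infty$, and $\varphi$ increases by $\theta(q)$ in each period. So we get a cone of that angle. Finally, $\varphi'\le q^{-1/2}\le1/R$. ∎

Multiplying $h$ by $C\ge1$ keeps $q-R^2$ fixed and decreases $R$. So Section 3 gives three rules.

- **(M1)** If $h_1\le h_2$ and $a_v(h_1)=a_v(h_2)$, then $\theta_v(h_1)\ge\theta_v(h_2)$.
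- **(M2)** $\theta_v(Ch)\ge\theta_v(h)$ for $C\ge1$.
- **(M3)** If $h_j/h\to1$ uniformly, then $\theta_v(h_j)\to\theta_v(h)$.

**Lemma 7.** *For every height function $h$, the metric $g_h$ is a hyperbolic cone metric on $(S,V)$. The function $\tau_h$ is concave and ruled on $(S-V,g_h)$.*

*Proof.* Lemma 6 handles the vertices. Work in the universal cover of $S-V$, on a small closed disk $N$ about a point $x$.

Choose flat pieces $P_1,P_2,\dots$ with dense union. Let $h_j$ be the least concave function on the convex hull of $P_1\cup\dots\cup P_j$ that agrees with $h$ on these pieces. It is linear on the triangles of a finite ideal triangulation, and $h_j\to h$ locally uniformly. Supporting functions of $h_j$ at points of $N$ accumulate only at supporting functions of $h$. So $|dh_j|^2\le h_j^2+\frac12$ on $N$ for large $j$.

For a linear function $\ell$, the quantity $|d\ell|^2-\ell^2$ is constant. If it is less than $1$, then $\mathbb H^2$ embeds isometrically in $\mathbb H^3$ as a non-vertical plane with $\sinh\rho=\ell$. This embedding can be composed with any isometry of the horizontal factor.

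Embed the triangles meeting $N$ in this way, one after another. Match common sides, and make adjacent triangles project to opposite sides of their common side. We get a path isometry $(D_j,\rho_j):N\to\mathbb H^3$ in which $D_j$ is a local isometry from $g_{h_j}$ to $\mathbb H^2$. Turning a half-plane downward about its edge decreases the inward derivative of $\sinh\rho$. Since $h_j$ is concave, the surface bends downward along every edge.

Normalize $D_j(x)$ to be a fixed point. By (4), the metrics $g_{h_j}$ are uniformly comparable with $\sigma$ on $N$. By path lifting, the $D_j$ have uniformly bi-Lipschitz inverse branches $E_j$ on a fixed disk. A subsequence converges to a bi-Lipschitz chart $E$ about $x$.

The function $\tau_h\circ E$ is a uniform limit of concave functions, so it is concave. Every point of an ideal triangle is the midpoint of a segment of length $\log3$ in that triangle. These segments pass to the limit, so $\tau_h\circ E$ is ruled.

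Alexandrov's convergence theorem [A] says that when compact convex bodies converge to a convex body, the intrinsic metrics of their boundaries converge. Apply it to the regions between $\rho=0$ and our graphs. It shows that $E$ identifies the intrinsic metric of the limit graph locally with $\sigma$. By (4), $E$ is then a local isometry from $\mathbb H^2$ to $g_h$. ∎

**Lemma 8.** *For a complete hyperbolic cone metric $g$, the function $\tau_g$ is concave and ruled on $S-V$. If $g$ is polyhedral or has no cone points, (1) agrees with the definition in [LLRZ]. If $g$ is complete or polyhedral and $g^*=\sigma$, then $g=g_h$ for a height function $h$.*

*Proof.* By (1), $\log\tau_g$ is $1$-Lipschitz, $\tau_g=1$ on $V$, and $\tau_g<1$ elsewhere. For a disk $B\subset\mathbb H^2$ with center $c$ and radius $r$, put $\ell_B=\cosh d(\cdot,c)/\cosh r$. The plane over $B$ is $\{\tanh\rho=\ell_B\}$. By completeness, $\tau_g(x)$ is the infimum of $\ell_B(z)$ over isometric immersions $(B,z)\to(S-V,x)$.

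Fix $x\notin V$. View its exponential map in $S-V$ as a local isometry $E:U\to S-V$, where $U\subset\mathbb H^2$ is the maximal domain, star-shaped about a point $o$. Let $\tau_U=\inf_{B\subset U}\ell_B$. Then $\tau_g\circ E\le\tau_U$.

A disk $B$ with $\ell_B(z)<1$ contains the ball of radius $-\log\ell_B(z)$ about $z$. So, for $z$ near $o$, every nearly optimal disk for $E(z)$ contains $o$ when developed at $z$. Being convex, it then lies in $U$. Hence $\tau_g\circ E=\tau_U$ near $o$.

The graph $\tanh\rho=\tau_U$ is the boundary of the convex hull of $\hat{\mathbb C}-U$. This hull has no extreme point in $\mathbb H^3$. Thus $\tau_g$ is concave and ruled.

Without cone points, (1) directly describes the convex hull boundary over the universal cover. On a Delaunay triangle with circumdisk $B$, the concave function $\tau_g$ is at most $\ell_B$ and equals it at the vertices. So $\tau_g=\ell_B$ there, and the graph is the ideal triangle. This proves the second assertion.

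For an incomplete polyhedral $g$, the ideal triangles also form a locally convex graph, by the Delaunay condition. In either case put $h=\sinh\rho$ on the graph. Then $g=g_h$, and $h$ is ruled and tends to $\infty$ at $V$.

Concavity of $h$ follows from Liberman's classical argument. Unroll the vertical cylinder through a short shortest path of the graph into the hyperbolic plane $d\rho^2+\cosh^2\!\rho\,dt^2$. A chord above the unrolled curve would give a shorter path outside the convex body. Nearest point projection would then give a shorter path on the graph. So the unrolled curve $c$ bends downward: $c''=c-k\nu$, where $k\ge0$ is a measure and $\nu$ is the upward normal. The last coordinate of this equation gives $h''\le h$. ∎

**Lemma 9.** *Let $a:V\to(0,\infty)$. Suppose some positive concave function $h$ has $a_v(h)\ge a_v$ for all $v$. Then there is a least such function $h_a$. It is a height function, and $a_v(h_a)=a_v$ for all $v$.*

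*Proof.* In the Klein model, the conditions are lower bounds for the boundary values of $h/x_0$ at the lifted cusps. They define a bounded subset of $S^1\times\mathbb R$. Take the closed convex hull of this subset and $S^1\times\{0\}$. Its upper boundary defines the least function $h_a$, which is invariant under the deck group by minimality. The extreme points lie over $S^1$, so $h_a$ is ruled. Also $h_a\ge a_vy$ in the cusp at $v$.

The function $a_vy+b/y$ is concave, and it exceeds $h_a$ on $\{y=2\}$ for large $b$. Replacing $h_a$ on $\{y\ge2\}$ by the minimum of the two gives another competitor. Hence $h_a\le a_vy+b/y$ there, and $a_v(h_a)=a_v$. ∎

Clearly $h_a$ is increasing in $a$, and $h_{Ca}=Ch_a$.

## 5. Comparison, and proof of Theorem 2

Let $g$ be a complete hyperbolic cone metric, let $Z\subset S$ be finite and nonempty, and put $f=\cosh d_g(\cdot,Z)$. Let $x\in S$ and $\delta=d_g(x,Z)$. Suppose all vertices outside $Z$ within distance $\delta$ of $Z$ have angles at most $2\pi$. Then, near $x$,
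$$
f\le\cosh\delta\cosh t-\sinh\delta\sinh t\cos\varphi . \tag{7}
$$
Here $(t,\varphi)$ are polar coordinates at $x$, with $\varphi=0$ along a shortest path $\gamma$ to $Z$, and $|\varphi|$ is at most half the angle at $x$.

For $\delta=0$ this is clear. Otherwise, all interior points of $\gamma$ have angle exactly $2\pi$, since shortest paths avoid smaller angles. So the thin triangle spanned by $\gamma$ and the point $(t,\varphi)$ immerses in $S$, and (7) follows from the law of cosines. If $x\notin V$, the right side of (7) is a linear function supporting $f$ from above.

**Lemma 10.** *If $g=g_h$ is complete and has only finitely many angles greater than $2\pi$, then $g^*=\sigma$.*

*Proof.* Let $Z$ contain the vertices with angles greater than $2\pi$. By (7), $f$ is concave on $S-V$. Let $\tau_1,\tau_2$ be $\tau_h,\tau_g$ in either order.

The function $w=\tau_1-\tau_2-\varepsilon f$ is negative on $V$ and outside a compact set. At a positive maximum, we would have $w''\ge w>0$ along a ruling of $\tau_1$, which is impossible. Letting $\varepsilon\to0$ gives $\tau_h=\tau_g$. Now compare (1) and (4). ∎

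The next lemma is a version of Ahlfors' argument of shrinking the disk.

**Lemma 11.** *Let $h_1,h_2$ be height functions with $g_{h_1}$ complete. Define $f$ using $g_{h_1}$, let $0<\varepsilon<1$, and put $W=\{\varepsilon f<1\}$. Suppose that*

- *$\theta_v(h_1)\le2\pi$ at each vertex of $W-Z$;*
- *at each vertex of $W$, either $\theta_v(h_1)\le\theta_v(h_2)$ or $a_v(h_1)\le a_v(h_2)$.*

*Then $H:=h_1-\varepsilon f\cosh\rho_1\le h_2$.*

*Proof.* The ratio $H/h_2$ extends continuously to $S$, with value $(1-\varepsilon f(v))\,a_v(h_1)/a_v(h_2)$ at $v$. It is positive only inside the relatively compact set $W$. Suppose its maximum $M$ exceeds $1$.

We claim that $M$ is attained at a vertex. If not, choose among the maximum points one, $x$, where $h_1$ is largest. A ruling of $\tau_{h_1}$ through $x$ lifts to a geodesic segment of $\mathbb H^3$ in the graph, and so is also a $\sigma$-geodesic. Along it $h_1$ is linear, and so is $\ell\cosh\rho_1$, where $\ell$ is the right side of (7). Thus
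$$w=h_1-\varepsilon\ell\cosh\rho_1-Mh_2$$
satisfies $w''\ge w$, $w\le0$ and $w(x)=0$. So $w=0$ on the segment near $x$, and these points are all maximum points. This contradicts the choice of $x$, since $h_1''=h_1>0$.

So let $M$ be attained at a vertex $v$. Then $a_v(h_1)>a_v(h_2)$, and the hypothesis gives $\theta_v(h_1)\le\theta_v(h_2)$. Use (5) for both functions, and put $A=\varepsilon\cosh\delta<1$ and $B=\varepsilon\sinh\delta$. Then $M=(1-A)R_2/R_1$. By (6) and (7), for large $y$ and $|\varphi|\le\theta_v(h_1)/2$,
$$
2R_1yH\ge(1-A)(y^2+q_1)-(1+A)R_1^2+2BR_1\sqrt{q_1}\cos\varphi .
$$
On the other hand,
$$2R_1yH\le2R_1yMh_2=(1-A)(y^2+q_2-R_2^2).$$
With $\beta=BR_1/(1-A)$, these give
$$
q_2\ge q_1+2\beta\sqrt{q_1}\cos\varphi+R_2^2-\frac{1+A}{1-A}R_1^2 .
$$
Since $M>1$ and $B\le A$,
$$
R_2^2>\frac{R_1^2}{(1-A)^2}\ge\frac{1+A}{1-A}R_1^2+\beta^2 .
$$
So (2) holds. If $\beta>0$, then $v\notin Z$ and $\theta_v(h_1)\le2\pi$. Lemma 5 gives $\theta_v(h_2)<\theta_v(h_1)$, a contradiction. ∎

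Write $L_h$ for length in $g_h$.

**Lemma 12.** *Let $h,k$ be height functions, and let $\gamma$ be a compact $g_h$-geodesic, possibly passing through vertices.*

*(i) If $h\le k$ on $\gamma$ and its endpoints are vertices, then $L_k(\gamma)\le L_h(\gamma)$.*

*(ii) If $h\le C(1+k)$ on $\gamma$, where $C\ge1$, then $L_k(\gamma)\le3C^2(L_h(\gamma)+\pi)$.*

*(iii) If $h\le Ck$ everywhere and $g_k$ is complete, then $g_h$ is complete.*

*Proof.* Let $\tilde h=\sinh\tilde\rho$ be any positive function with $|d\tilde h|\le\tilde h$ and $\tilde h\ge h$ on $\gamma$. Define $g_{\tilde h}$ by (4). Parametrize $\gamma$ by $g_h$-arclength, and let $\nu$ be its $g_{\tilde h}$-speed. Put $\tau=\tau_h$ and $w=\tilde\rho-\rho\ge0$.

The vectors $(\rho',\cosh\rho)$ and $(\tilde\rho',\nu\cosh\tilde\rho)$ have the same length, namely the $\sigma$-speed. The Cauchy–Schwarz inequality gives
$$
\nu\le\mu(1-\tau'w'),\qquad \mu(\tau,w)=\frac{\cosh\rho}{\cosh\tilde\rho}=\frac1{\cosh w+\tau\sinh w}.
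$$
Let $G(\tau,w)=\int_0^w\mu(\tau,r)\,dr$. Then $0\le G\le\pi/2$ and $\partial_\tau G\le0$. Also $\mu+\tau G\le1$, since it equals $1$ at $w=0$ and has $w$-derivative $-(1-\tau^2)\mu^2\sinh w$.

Along $\gamma$ we have $G'=\mu w'+\tau'\partial_\tau G$, so $\nu\le\mu-\tau'G'$. Integrate by parts on a subsegment without vertices, using $\tau''\le\tau$:
$$
\int\nu\le\int(\mu+\tau G)-[\tau'G]\le L_h-[\tau'G].
$$
The function $\tau$ is maximal at the vertices. So its one-sided derivatives there make the corresponding boundary terms nonpositive in the limit. An endpoint of $\gamma$ that is not a vertex contributes at most $\pi/2$. Taking $\tilde h=k$ proves (i).

For (ii), take $\tilde h=C(1+k)$. The numerator in (4) for $\tilde h$ is at least that for $k$, and $1+\tilde h^2\le3C^2(1+k^2)$. So $L_k\le3C^2L_{\tilde h}$.

For (iii), a $g_h$-shortest path defined on a bounded half-open interval has finite $g_k$-length by (ii). It therefore converges in $S$. By the Hopf–Rinow–Cohn-Vossen theorem [BBI, Theorem 2.5.28], a locally compact length space with this property is complete. ∎

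**Proof of Theorem 2.** By Lemma 8, $g=g_h$ and $g'=g_k$ for height functions $h,k$. Apply Lemma 11 with $Z$ containing the vertices where $\theta_v(h)>2\pi$, and let $\varepsilon\to0$. This gives $h\le k$. Lemma 12(i) then gives the distance inequality. If $g'$ is complete and the angles agree, then $h=k$ by symmetry. ∎

## 6. Proofs of Theorem 1 and Corollary 4

Now $S$ is noncompact and $V$ is infinite. Put $\Theta_v=2\pi-\kappa_v$. Uniqueness in Theorem 1 follows from Theorem 2. Uniqueness also lets solutions descend from regular covers, so in proving Theorem 1 we may assume that $S$ is orientable.

### A reference metric

We use two known results.

- [LW]: A complete hyperbolic surface of genus zero with countably many ends is isometric to the boundary of the convex hull of a compact set $Y\subset\hat{\mathbb C}$ whose components are points and round disks.
- [LLRZ, Proposition 6.2]: If $Y$ consists of $\infty$ and an infinite closed discrete subset of $\mathbb C$, then this boundary, with the cusps at that subset filled in, is conformal to $\mathbb C$.

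Apply the first result to $\tilde S-\tilde V$, where $\tilde S$ is the universal cover of $S$. The vertices correspond to isolated points of $Y$, and $Y$ has one further component.

If that component is a disk, $\tilde S$ carries a complete hyperbolic metric without cone points in the lifted class. This metric descends to $S$ by Theorem 2. If the component is a point, then $\tilde S$ is conformal to $\mathbb C$, so $\chi(S)\ge0$.

If the class on $S$ contains a complete hyperbolic metric without cone points, call it $g_0$. Otherwise, take a double cover branched over three vertices, by cutting along three disjoint proper rays. The cover has negative Euler characteristic, so it carries such a metric. By Theorem 2 this descends to a complete metric $g_0$ on $S$ with three angles $\pi$. In both cases write $g_0=g_{h_0}$.

Throughout, $Z\subset V$ is a finite nonempty set containing the cone points of $g_0$ and all vertices with $\kappa_v<0$.

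### Perron's method

**Lemma 13.** *Given $T_v\in(0,\infty]$, let $\mathcal F$ consist of the height functions $h$ such that, at each $v$, either $\theta_v(h)\ge\Theta_v$ or $a_v(h)\ge T_v$. If $\mathcal F$ is nonempty, it has a least element $h^*$. Moreover $\theta_v(h^*)\le\Theta_v$, with equality whenever $a_v(h^*)<T_v$.*

*Proof.* Let $a_v^*=\inf_{\mathcal F}a_v(h)$. By Lemma 6, $a_v^*\ge\min(\Theta_v/2,T_v)>0$. The function $h^*=h_{a^*}$ lies below every member of $\mathcal F$.

Let $h^{v,t}$ be the function of Lemma 9 obtained by replacing the single value $a_v^*$ by $ta_v^*$. It lies between $h^*$ and $th^*$. By (M3), $\theta_v(h^{v,t})\to\theta_v(h^*)$ as $t\to1$.

Suppose $a_v^*<T_v$. There are $h\in\mathcal F$ with $a_v(h)=ta_v^*<T_v$ and $t\ge1$ arbitrarily close to $1$. For these, $h^{v,t}\le h$, so (M1) gives $\theta_v(h^{v,t})\ge\Theta_v$. Hence $\theta_v(h^*)\ge\Theta_v$, and $h^*\in\mathcal F$.

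If $\theta_v(h^*)>\Theta_v$, then $h^{v,t}\in\mathcal F$ for some $t<1$, by (M3) at $v$ and (M1) elsewhere. This contradicts the definition of $a_v^*$. ∎

### Step 1. If some height function has all $\theta_v\ge\Theta_v$, a solution exists.

Lemma 13 with $T_v\equiv\infty$ gives $h^*$ with angles exactly $\Theta_v$. Choose $C\ge1$ with $Ca_v(h_0)\ge a_v^*$ on $Z$, and put $a_v=\min(a_v^*,Ca_v(h_0))$.

Then $h_a$ lies below both $h^*$ and $Ch_0$. Outside $Z$, (M2) gives $\theta_v(Ch_0)\ge2\pi\ge\Theta_v$. So $h_a\in\mathcal F$ by (M1), and therefore $h^*\le Ch_0$. By Lemma 12(iii), $g_{h^*}$ is complete. By Lemma 10, it is in the class.

### Step 2. Such a height function exists if (a) holds or $g_0$ has infinite area.

If (a) holds, enlarge $Z$ so that $\sum_Z\kappa_v>2\pi\chi(S)$. We may replace $\kappa$ by $0$ outside $Z$, since this only increases $\Theta$.

Apply Lemma 13 with $T_v=T\ge1$ on $Z$ and $T_v=\infty$ elsewhere. The family contains a large multiple of $h_0$. So its least element $h_T$ gives a complete metric $g_T$. The angles of $g_T$ are $2\pi$ outside $Z$ and at most $\Theta_v$ on $Z$. We are done if, for some $T$, we have $a_v(h_T)<T$ throughout $Z$.

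Suppose this never happens. Then $h_T\ge Ty$ in one of the finitely many cusps at $Z$. Since $\log h_T$ is $1$-Lipschitz, $h_T\to\infty$ locally uniformly on $S-V$ as $T\to\infty$. Also $h_T\ge\min(\Theta_v/2,1)\,y$ in the cusp at each $v$, and $g_T\le\sigma/(1+h_T^2)$. Consequently,
$$
\operatorname{diam}_{g_T}X\to0\quad\text{for every compact }X\subset S. \tag{8}
$$

Round off the finitely many cone points of $g_T$ rotationally, inside disks whose radii tend to $0$ as $T\to\infty$. Let $K$ be the resulting Gaussian curvature. We can arrange that on each disk $K+1$ has one sign and has integral $2\pi-\theta_v(h_T)+o(1)$.

In this metric let $B_t$ be the ball of radius $t$ about a fixed point, with area $A(t)$ and boundary length $L(t)$. We use the Fiala–Hartman–Shiohama–Tanaka inequality (see [BC, §2.1]). It states that $A=\int_0^tL$ and that, for almost every $t$, the boundary $\partial B_t$ is a finite union of loops with
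$$L(t)\le\int_0^t\Big(2\pi\chi(B_r)-\int_{B_r}K\Big)dr .$$
Put
$$\omega(r)=2\pi\chi(B_r)-\int_{B_r}(K+1),\qquad\Lambda=A+\int_0^t(\omega+A).$$
Then $\Lambda\ge A+L$ and $\Lambda'\le\Lambda+\omega$. Hence
$$
0\le L(t)\le e^t\int_0^te^{-r}\omega(r)\,dr . \tag{9}
$$
Since $\chi(B_r)\le1$, we have $\omega\le C_0$ for a constant $C_0>0$ independent of $T$.

*Suppose (a) holds.* Choose an integer $0\le b\le b_1(S)$ with $2\eta:=\sum_Z\kappa_v-2\pi(1-b)>0$. Choose a compact set $X\supset Z$ carrying $b$ independent classes of $H_1(S;\mathbb R)$.

By (8), there are $\delta_T\to0$ such that $B_r$ contains $X$ and the rounding disks for $r>\delta_T$. For these $r$ and large $T$, we have $\chi(B_r)\le1-b$ and $\omega(r)\le-\eta$. The right side of (9) is then negative for large $T$ and $t$, a contradiction.

*Suppose (a) fails and $g_0$ has infinite area.* Then $S$ has finite type. So $g_0$, a complete hyperbolic orbifold metric, has an annular end $E$ in which the injectivity radius tends to infinity.

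Choose $t\in(2,3)$ for which (9) holds. By (8), $B_t$ contains any given compact set once $T$ is large. So $\partial B_t$ contains an essential loop $c_T$ of $E$, and $c_T$ leaves every compact set as $T\to\infty$. Hence $\operatorname{diam}_{g_0}c_T\to\infty$. By (9), the $g_T$-length of $c_T$ is at most $C_0e^3$.

Let $x\notin V$ lie within $g_T$-distance $1/2$ of $c_T$. For large $T$, the unit ball about $x$ misses $Z$. Apply Lemma 11 to $h_T,h_0$, with the finite set $\{x\}$ and $\varepsilon=1/\cosh1$. It gives $(1-\varepsilon)h_T(x)\le h_0(x)+\varepsilon$, so
$$h_T(x)\le3(1+h_0(x)).$$
Any two points of $c_T$ are joined by a bounded number of $g_T$-geodesics of length at most $1/2$ with endpoints on $c_T$. By Lemma 12(ii), $\operatorname{diam}_{g_0}c_T$ is bounded. This is a contradiction.

### Step 3. If $g_0$ has finite area and a solution exists, then (a) holds.

We first reduce to finitely many cone points. Enlarge $Z$ if desired, and let $g_k$ be the given solution. Choose $C\ge1$ with $a_v(h_0)\le Ca_v(k)$ on $Z$. We distinguish two cases.

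*Case 1: $\kappa=0$ outside a finite set.* Include that set in $Z$. Lemma 11 and (M2) give $h_0\le Ck$.

The surface has finitely many ends, and each is a cusp of $g_0$. Let $E$ be an annular neighborhood of one end, disjoint from $Z$. Every point $x$ far out in $E$ lies on a short essential $g_0$-geodesic loop. By Lemma 12(ii), these loops have bounded $g_k$-length.

As $g_k$ is complete, the shortest essential $g_k$-loop in $E$ based at $x$ is therefore a simple geodesic loop of bounded length. This length is the displacement of the developed point under the holonomy of $E$. The displacement is thus positive and uniformly bounded on arbitrarily large disks of $\mathbb H^2$. This forces the holonomy to be parabolic, and the displacement at the centers of the disks to tend to $0$.

The exterior angles of the loops then tend to $0$. Applying Gauss–Bonnet to the compact regions they cut off gives
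$$0<\operatorname{Area}(g_k)=\sum_v\kappa_v-2\pi\chi(S).$$

*Case 2: $\kappa_v>0$ for infinitely many $v$.* Suppose (a) fails, so that $\sum|\kappa_v|<\infty$ and $\sum\kappa_v\le2\pi\chi(S)$. We will move the curvature of distant vertices to a single vertex, and then apply Case 1.

Let $Z_n\supset Z$ be finite sets increasing to $V$, and fix $v_0\in Z$. Define $\kappa^n$ to be $\kappa$ on $Z_n$ and $0$ elsewhere. By Case 1 and Step 1, no height function has all its angles at least $2\pi-\kappa_v^n$.

Apply Lemma 13 to the angles $2\pi-\kappa^n$, with $T_v=a_v(k)$ on $Z_n$ and $T_v=\infty$ elsewhere. The family contains a large multiple of $h_0$, so its least element $k_n$ gives a complete metric. Its angles are at most $\Theta_v$ on $Z_n$ and equal $2\pi$ elsewhere.

At every vertex, either $\theta_v(k_n)\ge\Theta_v$ or $a_v(k_n)\ge a_v(k)$. So Lemma 11 gives $k\le k_n$. Also $k_n$ belongs to the next family, so $k_{n+1}\le k_n$. By minimality and (M1), $a_v(k_n)\le T_v$: otherwise we could lower $a_v$ to $T_v$ and stay in the family. Hence $a_v(k_n)=a_v(k)$ on $Z_n$.

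The decreasing limit $k_\infty\ge k$ is concave and has $a_v(k_\infty)=a_v(k)$ for all $v$. It is ruled, since the rulings in flat pieces have a definite length. Moreover $k_\infty\le k_1$, so $g_{k_\infty}$ is complete by Lemma 12(iii), and its angles are at most $\Theta_v$ by (M1). Lemma 11 now gives $k_\infty\le k$. Thus $k_n\to k$ locally uniformly, and by (5), $\theta_v(k_n)\to\Theta_v$ for each $v$.

We need the sum of the angle errors to tend to $0$, so we refine the construction. Keep $T_{v_0}=a_{v_0}(k)$, put $T_v=\infty$ at all other vertices, and use the same angles $2\pi-\kappa^n$. If this family is nonempty for one $n$, it is nonempty for all larger $n$. To guarantee that it is, we keep $T_v=a_v(k)$ on all of the fixed finite set $Z$; then the family contains a large multiple of $h_0$. Call its least element $\hat k_n$.

As before, $k\le\hat k_{n+1}\le\hat k_n$, each $g_{\hat k_n}$ is complete, and $a_v(\hat k_n)=a_v(k)$ on $Z$. The angles of $\hat k_n$ are exactly $2\pi-\kappa_v^n$ outside $Z$. By (5), locally uniform convergence of height functions implies convergence of each $a_v$ and $\theta_v$. So the decreasing limit is a height function with complete metric, the same $a_v$ as $k$ on $Z$, and the same angles as $k$ outside $Z$. By Lemma 11 it equals $k$.

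Thus $\theta_v(\hat k_n)\to\Theta_v$ on the finite set $Z$. Case 1, applied to $\hat k_n$, gives
$$
\operatorname{Area}(g_{\hat k_n})=\sum_v\big(2\pi-\theta_v(\hat k_n)\big)-2\pi\chi(S)\ \longrightarrow\ \sum_v\kappa_v-2\pi\chi(S)\le0 .
$$
But (4) gives $g_{\hat k_n}\ge\sigma/(1+\hat k_1^2)^2$, so these areas are bounded below by a positive constant. This contradiction proves (a).

### Conclusion

It remains to see that $g_0$ has infinite area exactly when (b) holds. If (b) holds, the metric in (b) is $g_0$, by uniqueness. Conversely, suppose $g_0$ has infinite area. Steps 1 and 2 with $\kappa=0$ give a solution without cone points. So $g_0$ was chosen to be that solution, and (b) holds. This proves Theorem 1. ∎

**Proof of Corollary 4.** The closed case is known. For noncompact $S$, consider the set $Y$ above. If its last component is a disk, we have already constructed a hyperbolic standard model.

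If that component is a point, place it at $\infty$. The discrete Liouville theorem [LLR] (see [LLRZ, Theorem 5.2(i)]) says that every isometry of the convex hull boundary extends to $\mathbb H^3$. As in [LLRZ, §5], the deck group then acts by Euclidean isometries, and the quotient is a standard model with associated metric $\sigma$. Uniqueness is [LLRZ, Theorem 1.1(iv)].

Standard models have complete associated metrics. So $d$ is discrete conformal to one in the original sense exactly when $d^*$ is complete, and Theorem 3 finishes the proof. ∎
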